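\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Index Sets of Computable Abelian $p$-Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calvert, Harizanov, Knight, and Miller found the exact complexity of the index
set of each computable reduced Abelian $p$-group of length less than
$\omega^{2}$. Their proof rests on Khisamiev's existence theorems for
computable $p$-groups and, in part, on Ramsey's Theorem. We give a short proof
that assumes only Ulm's Theorem and the basic facts about the arithmetical
hierarchy. The main step is to write down generators and relations for a
computable group whose elements of infinite height form a prescribed
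$\Delta_{3}^{0}$ group. No priority argument is needed.
\end{abstract}

\section{Introduction}

A basic question about a computable structure is how hard it is to recognize
its copies. Here the universe of a structure is a subset of $\omega$, and an
\emph{index} for the structure is a program deciding its atomic diagram. We
write $I(\mathcal{A})$ for the set of indices of computable copies of
$\mathcal{A}$, and $I(K)$ for the set of indices of computable members of a
class $K$. A set is $d$-$\Sigma_{n}^{0}$ if it is a difference of two
$\Sigma_{n}^{0}$ sets. The following notion is taken from \cite{C}, \cite{CHKM}.

\begin{dfn}
For a complexity class $\Gamma$, the set $I(\mathcal{A})$ is
\emph{$m$-complete $\Gamma$ within $K$} if

\begin{enumerate}
\item some set in $\Gamma$ agrees with $I(\mathcal{A})$ on $I(K)$, and

\item for each $S\in\Gamma$, there are uniformly computable
$\mathcal{A}_{n}\in K$ with $S=\{n:\mathcal{A}_{n}\cong\mathcal{A}\}$.
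\end{enumerate}
\end{dfn}

Calvert, Harizanov, Knight, and Miller \cite{CHKM} calculated index sets for
several kinds of structures. Our subject is their main theorem
\cite[Theorem 5.15]{CHKM}, on reduced Abelian $p$-groups $\mathcal{A}$ of
length $\omega M+N$. It says that, within the reduced groups of that length,
$I(\mathcal{A})$ is $m$-complete in one of the classes
\[
\Pi_{2M+1}^{0},\quad d\text{-}\Sigma_{2M+1}^{0},\quad\Pi_{2M+2}^{0},\quad
d\text{-}\Sigma_{2M+2}^{0},\quad\Pi_{2M+3}^{0},
\]
and it tells from the last $N$ Ulm invariants which class is the right one. The
full statement is Theorem \ref{main} below.

The proof in \cite{CHKM} is divided into five propositions and four auxiliary
lemmas, with a separate construction for each case. Its hardest ingredient is
quoted from Khisamiev \cite{Kh92}, \cite{Kh98}. This is the effective passage
from a $\Delta_{3}^{0}$ group $C$ to a computable group $G$ with
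$p^{\omega}G\cong C$ and with prescribed Ulm invariants at the finite levels.

We prove this ingredient directly, as follows. We represent $C$ as
$\bigcap_{j}\langle c_{j},c_{j+1},\ldots\rangle$ for a computable sequence
$(c_{j})$ in a computable group. Let $p^{d_{j}}$ be the order of $c_{j}$ modulo
the later terms. Given numbers $m_{j}$ that grow quickly enough and can be
approximated from below, we adjoin elements $b_{j}$ with
\[
p^{\,m_{j}-d_{j}}\,b_{j}=c_{j}.
\]
Since $d_{j}$ can be approximated from \emph{above}, $m_{j}-d_{j}$ can be
approximated from below, so the resulting group $G$ is computable. A few lines
of algebra show that $p^{\omega}G\cong C$, and that $b_{j}$ contributes exactly
one cyclic summand, of order $p^{m_{j}}$, whatever the sequence $(c_{j})$ may be.

\begin{ex}
Let $c$ have order $p$, and let each $c_{j}$ be $c$ or $0$. If $c$ occurs
infinitely often, then every $d_{j}$ is $0$, and $c$ has infinite height in
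$G$. If $c$ occurs for the last time at $j$, then $c$ has finite height. In
this case $d_{j}=1$, which is just the correction needed to give $b_{j}$ order
$p^{m_{j}}$.
\end{ex}

The rest of the argument also becomes shorter. A subtraction of dimensions
replaces Ramsey's Theorem. For groups of finite length, all five completeness
results come from varying a single Ulm invariant.

We now describe the earlier work on which we draw. Lemmas \ref{scale} and
\ref{cyclic} and Proposition \ref{lift} are versions of Khisamiev's results,
and only the proof of the last is offered as new. Ash, Knight, and Oates
\cite{AKO} obtained these results independently. Their method attaches chains
to a $\Pi_{2}^{0}$ tree and controls the chain lengths during a
$\mathbf{0}^{\prime\prime}$ construction, relying on Rogers' theory of
$p$-basic trees \cite{R}. It is presented and extended by Downey, Melnikov,
and Ng \cite{DMN1}, \cite{DMN2}, and our comparison is with this form of the
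argument, not with the original texts \cite{AKO}, \cite{Kh92}. From it we keep
the idea of coding the $\Delta_{3}^{0}$ data by a $\Pi_{2}^{0}$ tree. Adjoining
roots to create elements of infinite height goes back to Pr\"{u}fer and to
Zippin \cite{Z}. What appears to be new is the use of the tails of a sequence
together with the exponents $m_{j}-d_{j}$, which replaces the whole
construction by a formula.

The device of enlarging unwanted cyclic summands (Lemma \ref{absorb}) is
standard; compare \cite{C}, \cite{CCHM}, \cite{CHKM}. The use of alternate terms
in Proposition \ref{omega} is from \cite{CHKM}. More recently, Alvir, Csima,
and MacLean \cite{ACM} studied the noneffective Scott complexity of reduced
Abelian $p$-groups through back-and-forth relations. Their results do not
include the theorem considered here.

Section 2 contains preliminaries. Section 3 treats groups of length at most
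$\omega$. Section 4 gives the presentation described above and deduces the theorem.

\section{Preliminaries on Abelian $p$-groups}

Fix a prime $p$. From now on, \emph{group} means countable Abelian $p$-group.
We write $G_{\alpha}$ for $p^{\alpha}G$. Thus $G_{0}=G$,
$G_{\alpha+1}=pG_{\alpha}$, and intersections are taken at limits. The
\emph{length} of $G$ is the first $\alpha$ at which this sequence stabilizes,
and $G$ is \emph{reduced} if it stabilizes at $0$. The elements of
$G_{\alpha}-G_{\alpha+1}$ have \emph{height} $\alpha$. Taking dimensions over
$\mathbb{Z}_{p}$, put
\[
P_{\alpha}=\{x\in G_{\alpha}:px=0\},\qquad w_{\alpha}(G)=\dim P_{\alpha
},\qquad u_{\alpha}(G)=\dim P_{\alpha}/P_{\alpha+1}.
\]
These notions respect direct sums, and $(G_{\omega})_{\alpha}=G_{\omega+\alpha
}$. We assume Ulm's Theorem \cite[Theorem 14]{K}: \emph{countable reduced
Abelian $p$-groups $G$ and $H$ are isomorphic iff $u_{\alpha}(G)=u_{\alpha
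}(H)$ for all $\alpha$.}

Let $Z(k)$ be the cyclic group of order $p^{k}$. For
$u:\omega\rightarrow\omega\cup\{\infty\}$, let $Z[u]$ be the direct sum of
$u(r)$ copies of $Z(r+1)$ for each $r$. Then $u_{r}(Z[u])=u(r)$. By Ulm's
Theorem, every reduced group of length at most $\omega$ has this form.

We call $u$ \emph{lower $\Sigma_{n}^{0}$} if the relation $t\leq u(r)$ is
$\Sigma_{n}^{0}$. A lower $\Sigma_{1}^{0}$ function with finite values is
\emph{limitwise monotonic}. The word \emph{uniformly} means that an index for
the result can be computed from indices for the data. All of our arguments
relativize to any oracle. The first lemma is well known (see \cite{B}).

\begin{lem}
\label{count}
The following hold uniformly for computable groups $G$.

\begin{enumerate}
\item The function $r\mapsto w_{r}(G)$ is lower $\Sigma_{1}^{0}$, and
$r\mapsto u_{r}(G)$ is lower $\Sigma_{2}^{0}$.

\item For $i\in\omega$, the group $G_{\omega i}$ is $\emptyset^{(2i)}$-computable.
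\end{enumerate}
\end{lem}

\begin{proof}
The sets $G_{r}$ and $P_{r}$ are uniformly c.e. We have $t\leq w_{r}(G)$ iff
$P_{r}$ has at least $p^{t}$ elements. We have $t\leq u_{r}(G)$ iff there are
$t$ elements of $P_{r}$ with no nontrivial $\mathbb{Z}_{p}$-linear combination
in $G_{r+1}$. This gives 1. For 2, note that $G_{\omega}$ is $\Pi_{2}^{0}$, and iterate.
\end{proof}

We build groups by \emph{adjoining roots}. Given a group $F$, elements
$c_{j}\in F$, and numbers $\ell_{j}\in\omega$, let
\[
G=\Bigl(F\oplus\bigoplus_{j}\mathbb{Z}b_{j}\Bigr)\Big/\bigl\langle
p^{\ell_{j}}b_{j}-c_{j}:j\bigr\rangle.
\]
Each element of $G$ is uniquely a finite sum
\begin{equation}
f+\sum_{j}a_{j}b_{j},\qquad f\in F,\quad0\leq a_{j}<p^{\ell_{j}}. \label{nf}
\end{equation}
Existence follows by division with remainder, and uniqueness by comparing the
coefficients of the $b_{j}$.

The union of a computable chain of finite groups, given by their tables, has a
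computable copy, uniformly. Indeed, we may name the elements that are new at
step $s$ by numbers greater than $s$.

\begin{lem}
\label{roots}
Let $F$ be generated by a computable sequence $(c_{j})$ in a computable group,
and let $(\ell_{j})$ be limitwise monotonic. Then the group $G$ above has a
computable copy, uniformly. In particular, so does $\bigoplus_{j}Z(\ell_{j})$.
\end{lem}

\begin{proof}
Let $\ell_{j,s}$ be computable and nondecreasing in $s$, with limit $\ell_{j}$.
Form the finite group $G^{s}$ by adjoining to
$\langle c_{0},\ldots,c_{s}\rangle$ roots $b_{j,s}$ with
$p^{\ell_{j,s}}b_{j,s}=c_{j}$, for $j\leq s$. By (\ref{nf}), sending $b_{j,s}$
to $p^{\ell_{j,s+1}-\ell_{j,s}}b_{j,s+1}$ embeds $G^{s}$ in $G^{s+1}$, and the
union of the chain is $G$. For the last statement, take all $c_{j}=0$.
\end{proof}

\section{Groups of length at most $\omega$}

One construction serves for all of the groups in this section.

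\begin{lem}
\label{absorb}
Let $V$ be a $\Sigma_{2}^{0}$ set, $e:\omega\rightarrow\omega$ a computable
function, and $(m_{j})$ a limitwise monotonic sequence with $e(i)\leq m_{j}$
whenever $i\leq j$. Then
\[
\bigoplus_{i\in V}Z(e(i))\ \oplus\ \bigoplus_{j\in\omega}Z(m_{j})
\]
has a computable copy, uniformly.
\end{lem}

\begin{proof}
Since $\omega-V$ is $\Pi_{2}^{0}$, we can effectively \emph{reject} at most one
number $i\leq j$ at each stage $j$, so that $i$ is rejected infinitely often
iff $i\notin V$.

At stage $j$, create a summand $Z(e(j))$ with label $j$. If some $i$ is now
rejected, move the label $i$ to a new summand $Z(e(i))$, and let $B_{j}$ be the
summand that lost the label. Otherwise, let $B_{j}$ be a new trivial summand.
From then on, enlarge $B_{j}$ to $Z(t)$ whenever we see that $t\leq m_{j}$ and
$B_{j}$ is smaller than $Z(t)$.

Each $B_{j}$ ends as $Z(m_{j})$. The other summands are those on which a label
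comes to rest, and label $i$ comes to rest iff $i\in V$. Summands only grow, so
Lemma \ref{roots} gives a computable copy of their direct sum.
\end{proof}

\subsection{Finite length}

\begin{prop}
\label{finite}
Let $C$ be a reduced group of finite length $N>0$. Within the reduced groups of
length $N$, the set $I(C)$ is $m$-complete

\begin{enumerate}
\item $\Pi_{1}^{0}$, if $C\cong Z(N)$;

\item $d$-$\Sigma_{1}^{0}$, if $C$ is finite and $C\not\cong Z(N)$;

\item $\Pi_{2}^{0}$, if $u_{k}(C)=\infty$ for exactly one $k$, and $u_{r}(C)=0$
for all $r<k$;

\item $d$-$\Sigma_{2}^{0}$, if $u_{k}(C)=\infty$ for exactly one $k$, and
$u_{r}(C)>0$ for some $r<k$;

\item $\Pi_{3}^{0}$, if $u_{k}(C)=\infty$ for at least two values of $k$.
\end{enumerate}
\end{prop}

\begin{proof}
We first say when a computable reduced group $H$ of length $N$ is isomorphic to
$C$, reading off the complexity from Lemma \ref{count}. Note that
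$u_{r}=w_{r}-w_{r+1}$ whenever $w_{r+1}$ is finite, and that $w_{N}=0$.

In Case 1, we say that $H$ has at most $p^{N}$ elements. In Case 2, we say that
$w_{r}(H)=w_{r}(C)$ for $r<N$. These values are finite, so the condition is
$d$-$\Sigma_{1}^{0}$. In Cases 3 and 4, we say that $w_{r}(H)=w_{r}(C)$ for
$k\leq r<N$. This is $\Pi_{2}^{0}$, and since $w_{k+1}(C)$ is finite, it gives
$u_{r}(H)=u_{r}(C)$ for all $r\geq k$. We add that $u_{r}(H)=u_{r}(C)$ for
$r<k$, which is $\Pi_{2}^{0}$ in Case 3 and $d$-$\Sigma_{2}^{0}$ in Case 4. In
Case 5, we use the $\Pi_{3}^{0}$ condition
\begin{equation}
(\forall r,t\in\omega)\,[\,t\leq u_{r}(H)\leftrightarrow t\leq u_{r}(C)\,].
\label{same}
\end{equation}

For completeness, we vary one invariant $u_{r}$, where $r<N$ is chosen below.
Let $C^{-}$ be the result of deleting all summands $Z(r+1)$ from a cyclic
decomposition of $C$. It has a computable copy. For $V\subseteq\omega$, put
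\[
C(V)=C^{-}\oplus\bigoplus_{i\in V}Z(r+1).
\]
Then $C(V)\cong C$ iff $|V|=u_{r}(C)$, and $C(V)$ has length $N$ provided that
$r<N-1$ or $V\neq\emptyset$. If $V$ is c.e., then $C(V)$ has a computable copy,
uniformly, by Lemma \ref{roots}. If $u_{k}(C)=\infty$ for some $k>r$, the same
is true for $\Sigma_{2}^{0}$ sets $V$. To see this, apply Lemma \ref{absorb}
with $e(i)=r+1$ and $m_{j}=k+1$, and note that adding copies of $Z(k+1)$ does
not change $C^{-}$.

Given a set $S$ in the relevant class, we now choose $r$ and sets $V_{n}$ so
that $|V_{n}|=u_{r}(C)$ iff $n\in S$. The sets will be uniformly c.e.\ in
Cases 1--3, and uniformly $\Sigma_{2}^{0}$ in Cases 4 and 5.

In Case 1, take $r=N-1$. Let $V_{n}$ be $\{0\}$ if $n\in S$, and $\{0,1\}$ otherwise.

In Cases 2 and 4, take the least $r$ with $u_{r}(C)>0$. This invariant is
finite, and it is at least $2$ if $r=N-1$. Write $S=S_{1}-S_{2}$, where
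$S_{2}\subseteq S_{1}$ are $\Sigma_{1}^{0}$ in Case 2 and $\Sigma_{2}^{0}$ in
Case 4. Let $V_{n}$ have $u_{r}(C)-1$ fixed elements, one more if $n\in S_{1}$,
and another if $n\in S_{2}$.

In Cases 3 and 5, take the least $r$ with $u_{r}(C)=\infty$. Write
$S=\{n:(\forall t)\,Q(n,t)\}$, where $Q$ is $\Sigma_{1}^{0}$ in Case 3 and
$\Sigma_{2}^{0}$ in Case 5. Let
\begin{equation}
V_{n}=\{i:(\forall t<i)\,Q(n,t)\}. \label{Vn}
\end{equation}
This set is $\omega$ if $n\in S$, and it is finite and nonempty otherwise.

In every case, $(C(V_{n}))_{n\in\omega}$ is the required sequence.
\end{proof}

\subsection{Length $\omega$}

\begin{dfn}
A sequence $m=(m_{j})$ of positive integers is \emph{sparse} if it is limitwise
monotonic and $m_{j}\geq m_{j-1}+j$ for all $j>0$. We put $\chi_{m}(r)=1$ if
$r+1$ is a term of $m$, and $\chi_{m}(r)=0$ otherwise.
\end{dfn}

If $m$ is sparse, then it is strictly increasing and $\Delta_{2}^{0}$, so
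$m_{j}>j$ and $\chi_{m}$ is $\Delta_{2}^{0}$. The subsequences
$m^{\prime}=(m_{2j})$ and $m^{\prime\prime}=(m_{2j+1})$ are again sparse, and
$\chi_{m}=\chi_{m^{\prime}}+\chi_{m^{\prime\prime}}$.

\begin{lem}
\label{scale}
If $\mathcal{A}$ is a computable reduced group of length at least $\omega$,
then there is a sparse $m$ such that $\chi_{m}(r)\leq u_{r}(\mathcal{A})$ for
all $r\in\omega$.
\end{lem}

\begin{proof}
If $\mathcal{A}_{\omega}=0$, let $a=0$. Otherwise, since $\mathcal{A}$ is
reduced, we can fix $a\in\mathcal{A}_{\omega}-p\mathcal{A}_{\omega}$. In either
case, the computable set $Y=\{y\neq0:py=a\}$ is disjoint from
$\mathcal{A}_{\omega}$ and meets $p^{n}\mathcal{A}$ for every $n$. So, the
heights of its elements are finite and unbounded. If $y\in Y$ has height $r$,
take $y^{\prime}\in Y$ of greater height. Then $y-y^{\prime}\in P_{r}-P_{r+1}$,
so $u_{r}(\mathcal{A})>0$.

By searching, find a computable sequence $y_{n}\in Y\cap p^{n}\mathcal{A}$. Let
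$f(n)$ be one more than the greatest height among $y_{0},\ldots,y_{n}$. Then
$f$ is nondecreasing and limitwise monotonic, $f(n)>n$, and
$u_{f(n)-1}(\mathcal{A})>0$. Put $m_{0}=f(0)$ and $m_{j}=f(m_{j-1}+j)$. This
sequence is limitwise monotonic, because for $j>0$ we have $t\leq m_{j}$ iff
$t\leq f(s+j)$ for some $s\leq m_{j-1}$.
\end{proof}

\begin{lem}
\label{cyclic}
If $m$ is sparse and $u\geq\chi_{m}$ is lower $\Sigma_{2}^{0}$, then $Z[u]$ has
a computable copy, uniformly.
\end{lem}

\begin{proof}
Use the standard pairing function, for which $r\leq\langle r,t\rangle$. Apply
Lemma~\ref{absorb} with $V=\{\langle r,t\rangle:t+\chi_{m}(r)<u(r)\}$ and
$e(\langle r,t\rangle)=r+1$.
\end{proof}

\begin{prop}
\label{omega}
If $C$ is a computable reduced group of length $\omega$, then $I(C)$ is
$m$-complete $\Pi_{3}^{0}$ within the reduced groups of length $\omega$.
\end{prop}

\begin{proof}
Condition (\ref{same}) gives the upper bound. For completeness, let $S$ be
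$\Pi_{3}^{0}$. Take the $\Sigma_{2}^{0}$ sets $V_{n}$ from (\ref{Vn}), and take
$m$ for $C$ as in Lemma \ref{scale}. Put
\[
u^{n}(r)=\left\{
\begin{array}{ll}
u_{r}(C) & \text{if }r\in V_{n}\text{ or }\chi_{m^{\prime\prime}}(r)=1,\\
0 & \text{otherwise.}
\end{array}
\right.
\]
These functions are uniformly lower $\Sigma_{2}^{0}$, and
$u^{n}\geq\chi_{m^{\prime\prime}}$. So, the groups $Z[u^{n}]$ have length
$\omega$, and by Lemma \ref{cyclic} they have uniformly computable copies. If
$n\in S$, then $Z[u^{n}]\cong C$. If $n\notin S$, then
$u^{n}(r)=0<u_{r}(C)$ for all large $r$ with $\chi_{m^{\prime}}(r)=1$.
\end{proof}

\section{Groups of length less than $\omega^{2}$}

\subsection{Prescribing the elements of infinite height}

The next result reduces the general case to the cases already treated.

\begin{prop}
\label{lift}
Fix a computable reduced group $\mathcal{A}$ of length at least $\omega$. For
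each $\emptyset^{\prime\prime}$-computable group $C$, there is, uniformly in
$C$, a computable group $G$ such that $G_{\omega}\cong C$ and
$u_{r}(G)=u_{r}(\mathcal{A})$ for all $r\in\omega$.
\end{prop}

The proof uses two lemmas. By the \emph{tail group} of a sequence
$(c_{j})_{j\in\omega}$ in a group, we mean $\bigcap_{j}F_{j}$, where
$F_{j}=\langle c_{i}:i\geq j\rangle$.

\begin{lem}
\label{tail}
For each $\emptyset^{\prime\prime}$-computable group $C$, there are, uniformly,
a computable group $D$ and a computable sequence $(c_{j})$ in $D$, with
$p^{j}c_{j}=0$, whose tail group is isomorphic to $C$.
\end{lem}

\begin{proof}
First, we code $C$ by a $\Pi_{2}^{0}$ tree. Using $\emptyset^{\prime\prime}$,
list $p^{r-1}g,\ldots,pg,g$ for each $g\in C$ in turn, where $p^{r}$ is the
order of $g$, and omit any term generated by the earlier ones. We get a finite
or infinite sequence of generators $g_{1},g_{2},\ldots$, each of order $p$
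modulo its predecessors. Thus $C$ is obtained by adjoining $p$th roots one at a
time, with relations
\[
pg_{k}=\sum_{0<i<k}\rho(k)_{i}\,g_{i}.
\]
Here $\rho$ is a partial $\emptyset^{\prime\prime}$-computable function, and
$y_{i}$ denotes the $i$th digit of a number $y$ in base $p$.

The graph of $\rho$ is $\Sigma_{3}^{0}$, so there are uniformly c.e.\ sets
$U_{k,v}$ such that $\rho(k)=y$ iff $U_{k,\langle y,q\rangle}$ is infinite for
some $q$. Say that $z(k)=\langle v,s\rangle$ if $U_{k,v}$ is infinite and
$\sum_{v^{\prime}<v}|U_{k,v^{\prime}}|$ is the finite number $s$. This
$\Pi_{2}^{0}$ condition defines a function $z$ with the same domain as $\rho$,
and $z(k)$ has the form $\langle\langle\rho(k),q\rangle,s\rangle$. Let $T$ be
the tree of all strings $(z(1),\ldots,z(k))$, including the empty string. Since
$T$ is $\Pi_{2}^{0}$, there are uniformly c.e.\ sets $W_{\tau}$ such that
$\tau\in T$ iff $W_{\tau}$ is infinite.

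Next, we define $D$. Put $x_{\emptyset}=0$. For each string
$\sigma\in\omega^{<\omega}$ of length $k>0$, with last entry
$\langle\langle y,q\rangle,s\rangle$, adjoin a root $x_{\sigma}$ with
\[
px_{\sigma}=\sum_{0<i<k}y_{i}\,x_{\sigma|i}.
\]
Doing this one string at a time, initial segments first, we get a computable
group $D$. By induction, $p^{|\sigma|}x_{\sigma}=0$. By (\ref{nf}), each
element of $D$ is uniquely a finite sum $\sum_{\sigma\neq\emptyset}a_{\sigma
}x_{\sigma}$ with $0\leq a_{\sigma}<p$. The relation for $\sigma$ involves only
initial segments of $\sigma$. Hence, for any tree $R$, the subgroup
$D(R)=\langle x_{\sigma}:\sigma\in R\rangle$ consists of just those sums that
are supported on $R$. In particular, $R\mapsto D(R)$ preserves intersections.
Also, $D(T)\cong C$, since the two groups are obtained by adjoining the same roots.

Finally, enumerate without repetition the infinite c.e.\ set of pairs
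$(\sigma,t)$ such that
\[
\mathrm{code}(\sigma)\leq t\leq|W_{\tau}|\quad\text{for all }\tau
\subseteq\sigma.
\]
Let $\sigma_{0},\sigma_{1},\ldots$ be the first coordinates. Each member of $T$
occurs infinitely often in this list. If $\tau\notin T$, then only finitely
many terms extend $\tau$, because $|W_{\tau}|$ bounds both $t$ and the code of
$\sigma$. So, if $T_{n}$ is the tree of initial segments of
$\sigma_{n},\sigma_{n+1},\ldots$, then $\bigcap_{n}T_{n}=T$.

Let $(c_{j})$ be the concatenation of the finite blocks
$(x_{\sigma_{n}|0},x_{\sigma_{n}|1},\ldots,x_{\sigma_{n}})$ for $n\in\omega$.
Each $c_{j}$ has the form $x_{\tau}$ with $|\tau|\leq j$, so $p^{j}c_{j}=0$.
The blocks from the $n$th on generate $D(T_{n})$, so the tail group is
$\bigcap_{n}D(T_{n})=D(T)\cong C$.
\end{proof}

The second lemma is the central step.

\begin{lem}
\label{key}
Let $m$ be sparse, and let $(c_{j})$ be a computable sequence in a computable
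group, with $p^{j}c_{j}=0$. Then there is, uniformly, a computable group $G$
such that $G_{\omega}$ is isomorphic to the tail group of $(c_{j})$, and
$u_{r}(G)=\chi_{m}(r)$ for all $r\in\omega$.
\end{lem}

\begin{proof}
Let $F_{j}=\langle c_{i}:i\geq j\rangle$, let $p^{d_{j}}$ be the order of
$c_{j}$ modulo $F_{j+1}$, and put
\[
\ell_{j}=m_{j}-d_{j}.
\]
Since $d_{i}\leq i$, we have $\ell_{0}=m_{0}$, and
$\ell_{i}\geq m_{i-1}\geq m_{j}$ whenever $i>j$. The sequence $(\ell_{j})$ is
limitwise monotonic, because
\[
t\leq\ell_{j}\iff(\exists d)\,[\,p^{d}c_{j}\in F_{j+1}\ \&\ t+d\leq m_{j}\,].
\]
Form $G$ by adjoining to $F_{0}$ roots $b_{j}$ with $p^{\ell_{j}}b_{j}=c_{j}$.
By Lemma \ref{roots}, $G$ has a computable copy, uniformly.

Let $H^{j}=\langle b_{i}:i\geq j\rangle$, so that $H^{0}=G$. The elements of
$H^{j}$ are the sums (\ref{nf}) with $f\in F_{j}$ and $a_{i}=0$ for $i<j$. This
gives (a) and (b) below, while (c) holds because $\ell_{i}\geq m_{j}$ for $i>j$.

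\begin{enumerate}
\item[(a)] The order of $b_{j}$ modulo $H^{j+1}$ is
$p^{\ell_{j}+d_{j}}=p^{m_{j}}$.

\item[(b)] $H^{j+1}/F_{j+1}\cong\bigoplus_{i>j}Z(\ell_{i})$.

\item[(c)] $F_{j+1}\subseteq p^{m_{j}}H^{j+1}$.
\end{enumerate}

Now, $p^{m_{j}}b_{j}=p^{d_{j}}c_{j}$ lies in $F_{j+1}$. By (c), there is
$h\in H^{j+1}$ with $p^{m_{j}}(b_{j}-h)=0$. By (a), $b_{j}-h$ has order
$p^{m_{j}}$ and $H^{j}=\langle b_{j}-h\rangle\oplus H^{j+1}$. Therefore, for
every $j$,
\begin{equation}
G=E^{j}\oplus H^{j+1},\quad\text{where }E^{j}\cong Z(m_{0})\oplus\cdots\oplus
Z(m_{j}). \label{split}
\end{equation}

By (\ref{split}), (b), and (c), in that order,
\[
G_{\omega}=(H^{j+1})_{\omega}\subseteq F_{j+1}\subseteq p^{m_{j}}G.
\]
Intersecting over $j$, we get $G_{\omega}=\bigcap_{j}F_{j}$.

By (b), any element of order $p$ in $H^{j+1}$ lies in
$p^{m_{j}-1}H^{j+1}+F_{j+1}$, which by (c) is $p^{m_{j}-1}H^{j+1}$. So,
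$u_{r}(H^{j+1})=0$ for $r<m_{j}-1$. Given $r$, we take $j$ large in
(\ref{split}), and we get $u_{r}(G)=u_{r}(E^{j})=\chi_{m}(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Fix $m$ for $\mathcal{A}$ as in Lemma \ref{scale}. The function
$u(r)=u_{r}(\mathcal{A})-\chi_{m^{\prime}}(r)$ is lower $\Sigma_{2}^{0}$, and
$u\geq\chi_{m^{\prime\prime}}$. By Lemma \ref{cyclic}, $Z[u]$ has a computable
copy. Given $C$, Lemmas \ref{tail} and \ref{key} yield, uniformly, a computable
group $H$ with $H_{\omega}\cong C$ and $u_{r}(H)=\chi_{m^{\prime}}(r)$ for all
$r$. Take $G=H\oplus Z[u]$.
\end{proof}

\subsection{The index sets}

We arrive at the theorem of \cite{CHKM}. Limit lengths fall under Part 1, with
$N=0$. Length $0$ must be excluded, since the trivial group is then the only
member of $K$.

\begin{thm}[Calvert, Harizanov, Knight, and Miller]
\label{main}
Suppose $M,N\in\omega$ are not both $0$. Let $K$ consist of the reduced Abelian
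$p$-groups of length $\omega M+N$, and let $\mathcal{A}\in K$ be computable.
Within $K$, the set $I(\mathcal{A})$ is $m$-complete

\begin{enumerate}
\item $\Pi_{2M+1}^{0}$, if $\mathcal{A}_{\omega M}\cong Z(N)$;

\item $d$-$\Sigma_{2M+1}^{0}$, if $\mathcal{A}_{\omega M}$ is finite and
$\mathcal{A}_{\omega M}\not\cong Z(N)$;

\item $\Pi_{2M+2}^{0}$, if $u_{\omega M+k}(\mathcal{A})=\infty$ for exactly one
$k<N$, and $u_{\omega M+r}(\mathcal{A})=0$ for all $r<k$;

\item $d$-$\Sigma_{2M+2}^{0}$, if $u_{\omega M+k}(\mathcal{A})=\infty$ for
exactly one $k<N$, and $u_{\omega M+r}(\mathcal{A})>0$ for some $r<k$;

\item $\Pi_{2M+3}^{0}$, if $u_{\omega M+k}(\mathcal{A})=\infty$ for at least
two values of $k<N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L=M$ if $N>0$, and $L=M-1$ if $N=0$. Put $X=\emptyset^{(2L)}$ and
$C=\mathcal{A}_{\omega L}$. Then $C$ is a nonzero $X$-computable reduced group,
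of length $N$ or $\omega$, respectively. Let $\Gamma$ be the class assigned to
$C$ by Proposition \ref{finite} or \ref{omega}, relativized to $X$. By Post's
Theorem, $\Gamma$ is the class named in the statement.

For the upper bound, let $G\in K$ be computable. By Ulm's Theorem,
$G\cong\mathcal{A}$ iff $G_{\omega L}\cong C$ and
\[
(\forall i<L)\,(\forall r,t\in\omega)\,[\,t\leq u_{r}(G_{\omega i}
)\leftrightarrow t\leq u_{r}(\mathcal{A}_{\omega i})\,].
\]
The group $G_{\omega L}$ is reduced, has the same length as $C$, and is
uniformly $X$-computable. So, $G_{\omega L}\cong C$ is expressed by a $\Gamma$
condition on the index of $G$. By Lemma \ref{count}, $X$ decides the statement
in brackets. Hence, the displayed condition is $\Pi_{1}^{0}(X)$, and the
conjunction of the two conditions is in $\Gamma$.

For completeness, let $S\in\Gamma$. The relativized proposition gives uniformly
$X$-computable reduced groups $C^{n}$, of the same length as $C$, such that
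$C^{n}\cong C$ iff $n\in S$. Starting from $C^{n}$, apply Proposition
\ref{lift} for $i=L-1,\ldots,0$ in turn, relative to $\emptyset^{(2i)}$ and
with $\mathcal{A}_{\omega i}$ as the fixed group. This produces uniformly
computable groups $G^{n}$ such that
\[
(G^{n})_{\omega L}\cong C^{n}\quad\text{and}\quad u_{\alpha}(G^{n})=u_{\alpha
}(\mathcal{A})\text{ for all }\alpha<\omega L.
\]
Since $C^{n}$ is nonzero and reduced, and has the length of $C$, we have
$G^{n}\in K$. By Ulm's Theorem, $G^{n}\cong\mathcal{A}$ iff $n\in S$.
\end{proof}

\subsection{Further remarks}

The same argument recovers the result on longer groups in
\cite[Corollary 5.17]{CHKM}. Suppose $\mathcal{A}$ is computable and reduced,
of length at least $\omega^{2}$, and let $S$ be computable from
$\emptyset^{(2L)}$. Take $C^{n}=\mathcal{A}_{\omega L}$ if $n\in S$, and
$C^{n}=0$ otherwise. Applying Proposition \ref{lift} $L$ times, as above, we
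reduce $S$ to $I(\mathcal{A})$. Since $L$ is arbitrary, $I(\mathcal{A})$ is not arithmetical.

\end{document}
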